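# Periodic joint replenishment: an optimal approximation scheme, and the approximation threshold under resource constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a $(1+\varepsilon)$-approximation for continuous-time joint replenishment in time $2^{\tilde O(1/\sqrt\varepsilon)}\,\mathrm{poly}$, improving Segev's $2^{\tilde O(1/\varepsilon)}\,\mathrm{poly}$. We prove that the exponent $1/2$ is optimal under the Exponential Time Hypothesis (ETH). Both results also hold in the fixed-base model, where no approximation scheme was known. With resource constraints, we characterize the best polynomial-time ratio, assuming $\mathrm P\ne\mathrm{NP}$, and show that it lies between $108/95$ and $7/6$. The best previous ratio was $1.2023$.

## 1. Introduction

For a finite set $S\subset(0,\infty)$, let $\mathbb NS$ be the set of positive integer multiples of its elements, and put
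$$\rho(S)=\lim_{x\to\infty}|\mathbb NS\cap(0,x]|/x .$$
An instance $I$ consists of rationals $K_0>0$ and $K_i\ge0$, $H_i>0$ for $i\in[n]$. Its bit length is $|I|$. A *policy* is a vector $T$ of positive periods, and its cost is
$$F(T)=K_0\,\rho(T)+\sum_i C_i(T_i),\qquad C_i(t)=K_i/t+H_it .$$
Here $\rho(T)=\rho(\{T_1,\dots,T_n\})$. We study the three models of Segev [2].

- **Variable base:** the periods are arbitrary.
- **Fixed base:** the periods are integer multiples of a given unit, which we scale to $1$.
- **Resource-constrained:** the periods are real and satisfy $\sum_i\beta_{id}/T_i\le1$ for $d\in[D]$, with given rationals $\beta_{id}\ge0$.

### Previous results

The best guarantees known to us are the following.

| Model | Guarantee | Source |
|---|---|---|
| Variable base | $1+\varepsilon$ in time $2^{\tilde O(1/\varepsilon)}\,\mathrm{poly}$ | [2], improving [1] |
| Fixed base | $1/(\sqrt2\ln2)+\varepsilon\approx1.02$ | [2], improving [5] |
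| Resources, any $D$ | $5/(6\ln2)\approx1.2023$ | [3], improving $1.417$ [2] and $1/\ln 2$ [4] |
| Resources, small $D$ | $1+\varepsilon$ in time $n^{\tilde O(D^3/\varepsilon^4)}$ | [2] |

Exact optimization is strongly NP-hard [6, 7]. Segev leaves open whether the fixed-base model has an approximation scheme [2], and whether resource constraints make approximation provably harder [3].

### New results

All our algorithms are deterministic, and $0<\varepsilon\le1/2$.

**Theorem 1.** The variable-base and fixed-base problems can be approximated within $1+\varepsilon$ in time $2^{O(\varepsilon^{-1/2}\log^2(1/\varepsilon))}\,\mathrm{poly}(|I|)$.

**Theorem 2.** Assume ETH, and let $0<c<1/2$. Neither problem has an approximation scheme with running time $|I|^{O(\varepsilon^{-c})}$.

**Theorem 3.** The constant $\alpha^*$ defined in (4) has the following properties.

- (a) The resource-constrained problem has a polynomial-time $(\alpha^*+\varepsilon)$-approximation for every fixed $\varepsilon$.
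- (b) Approximating it within any constant $\alpha<\alpha^*$ is NP-hard.
- (c) $1.1368<108/95\le\alpha^*\le7/6<1.1667$.

**Theorem 4.** The resource-constrained problem can be approximated within $1+\varepsilon$ in time $2^{O(\varepsilon^{-1}\log^2(1/\varepsilon))}(D/\varepsilon)^{O(D)}\,\mathrm{poly}(|I|)$.

We do not determine the numerical value of $\alpha^*$ beyond (c). We also do not revisit the bound for evenly spaced policies in [2].

### Preliminaries

The function $\rho$ is monotone and subadditive. It satisfies $\rho(cS)=\rho(S)/c$ and $\rho(S)\ge1/\min S$. For rational $S$, it is computable by inclusion–exclusion with $2^{|S|}$ terms. Also, $C_i(\theta t)\le\theta C_i(t)$ for $\theta\ge1$.

The *height* of a reduced fraction is $\operatorname{ht}(p/q)=\max(p,q)$. Irrationals have infinite height. The common multiples of $x$ and $y$ have density
$$\omega(x,y)=\frac1{\operatorname{ht}(x/y)\min(x,y)} .$$
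We write $\lceil t\rceil_\Gamma$ for the least element of $\Gamma$ that is at least $t$, or $\infty$ if there is none.

Let $U$ be the cost of the policy that gives all commodities the least feasible common integer period. It suffices to compete with policies of cost at most $U$. Every vector $T$ with $K_0\rho(T)+\sum_i H_iT_i\le4U$ has its entries in
$$[t_-,t_+]=\big[K_0/(4U),\ 4U/\min_iH_i\big],$$
and $\log(t_+/t_-)\le\mathrm{poly}(|I|)$. Accuracy parameters are taken to be reciprocals of integers.

## 2. The approximation scheme

The next lemma adapts Segev's alignment-forest enumeration [2] so that it also preserves integrality.

**Lemma 5.** Given integers $m,B\ge2$, an accuracy $\delta\le1/2$ and a rational $s>0$, one can list sets of at most $m$ positive rationals, with their densities, so that the following holds. For every set $R=\{r_j\}\subset[s,Bs]$ of at most $m$ reals, some listed set $R'=\{r'_j\}$ satisfies
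$$r_j\le r'_j\le(1+\delta)r_j,\qquad\rho(R')\le(1+\delta)\rho(R).$$
The time is $(mB/\delta)^{O(m)}$ times a polynomial in the bit length of $s$. The same statement holds with $R$ and all listed sets restricted to integers.

*Proof.* Join two elements of $R$ when their ratio has height at most $\Psi=m^2/\delta$. Let $R_1,R_2,\dots$ be the connected components. Elements $r,\tilde r$ of different components have $\omega(r,\tilde r)\le\rho(R)/\Psi$. Bonferroni's inequality therefore gives
$$\sum_l\rho(R_l)\le(1+\delta)\rho(R).$$

Guess a spanning forest and the ratios on its edges. There are $(m\Psi)^{O(m)}$ possibilities. These data determine sets $A_l$ of positive integers with greatest common divisor $1$ such that $R_l=g_lA_l$ for some real $g_l$. If $R$ is integral, then $g_l=\gcd R_l$ is an integer.

For each $l$, guess a number $u_l$ of the form $s(1+\delta)^j$ with $\min R_l\le u_l\le(1+\delta)\min R_l$. Put $g'_l=u_l/\min A_l$, or its integer part in the integral case. Either way, $g_l\le g'_l\le(1+\delta)g_l$. Then $R'=\bigcup_lg'_lA_l$ satisfies
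$$\rho(R')\le\sum_l\rho(g'_lA_l)\le\sum_l\rho(R_l).$$
Guesses with some $g'_l=0$ are discarded. ∎

We also use a classical rounding inequality (see [2, Claim 1.1]). For $a\le t\le b$,
$$\min\{C_i(a),C_i(b)\}\le\Big(1+\frac{(b-a)^2}{4ab}\Big)C_i(t).\tag{1}$$
To prove it, take a random $X\in\{a,b\}$ with $\mathbb E[1/X]=1/t$. Then $\mathbb EX=a+b-ab/t\le t(a+b)^2/(4ab)$ by AM–GM.

**Proof of Theorem 1.** Put $q=\lceil\varepsilon^{-1/2}\rceil$ and $\delta=\varepsilon/2$. Fix a policy $T$ of cost at most $U$, with least period $t_0$. Partition $[t_0,qt_0]$ into $O(q\log q)$ cells whose endpoints have ratio at most $1+1/q$. Let $R$ consist of the smallest and the largest period of $T$ in each occupied cell. Then $t_0\in R$ and $\rho(R)\le\rho(T)$.

Every $T_i$ lies between two points of $\mathbb NR$ with ratio at most $1+1/q$. For $T_i\le qt_0$, use the two periods kept in its cell. Otherwise, use consecutive multiples of $t_0$. By (1), one of the two points costs at most $(1+\varepsilon/4)C_i(T_i)$.

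The algorithm applies Lemma 5 with $m=O(q\log q)$ and $B=2q$, for each power of two $s\in[t_-/2,t_+]$. In the fixed-base model it uses the integral version. For each listed $R'$, it assigns each commodity its cheapest period $T_i'\in\mathbb NR'$. By convexity, only two multiples of each element need checking. It returns the candidate that minimizes $K_0\rho(R')+\sum_iC_i(T_i')$, which is an upper bound on $F(T')$.

For the set $R'$ that approximates $R$, this bound is at most $(1+\delta)(1+\varepsilon/4)F(T)\le(1+\varepsilon)F(T)$. The running time follows from Lemma 5. ∎

## 3. The exponent 1/2 is optimal

We reduce from Max-Cut, using this consequence of quasi-linear PCPs.

**Fact 6** ([8, Theorem 6.1]). There are constants $c_1>c_2$ such that, under ETH, the following holds for every $\eta>0$. No $2^{n^{1-\eta}}$-time algorithm distinguishes $n$-vertex $5$-regular graphs whose maximum cut contains at least a $c_1$ fraction of the edges from those where it contains at most a $c_2$ fraction.

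Earlier reductions also use primes to control which orders coincide [6, 7]. To reach the exponent $1/2$, we must place periods at distance about $1/n$ from each other. A policy could then perturb them to create unintended coincidences. The next lemma bounds the total gain from doing so.

### 3.1 A GCD-type sum over short intervals

**Lemma 7.** For every $\eta>0$ there is a constant $C$ with the following property. Let $2\le L\le k$. Let $A,B$ be sets of at most $k$ positive reals such that $\ln A$ and $\ln B$ each have diameter at most $L^{-1/2}$. Then
$$\sum_{\substack{x\in A,\ y\in B\\ \operatorname{ht}(x/y)>L}}\frac1{\operatorname{ht}(x/y)}\le Ck^{1+\eta}L^{-1/8}.$$

*Proof.* Put $\nu=L^{-1/2}$, and fix a multiple $r$ of $4$ with $1/r<\eta$. Pairs of height above $k^2$ contribute at most $1$.

For each $Y=2^jL\le k^2$ with $j\ge 0$, form the bipartite graph on disjoint copies of $A$ and $B$ that joins the pairs of height in $(Y,2Y]$. If it has $E$ edges, its largest eigenvalue is at least $E/k$. So it has at least $(E/k)^r$ closed walks of length $r$. We now bound their number from above.

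A closed walk is determined by its starting vertex and the reduced ratios $p_i/q_i$ of successive values. These satisfy $p_i,q_i\le2Y$ and $\prod_i p_i=\prod_i q_i$. Given the start, each $\ln(p_i/q_i)$ lies in a known interval of length $2\nu$.

Match the prime factors of the two products, as in the parametrization of Vaughan and Wooley [11]. This gives positive integers $x_{ij}$ with
$$p_i=\prod_jx_{ij},\qquad q_j=\prod_ix_{ij}.$$
Since $p_i$ and $q_i$ are coprime, $x_{ii}=1$.

Take a uniformly random $J\subseteq[r]$. Given $i\in J$, symmetry shows that $\prod_{j\in J}x_{ij}\le\sqrt{p_i}$ with probability at least $1/2$. Hence some $J$ contains $r/4$ indices with this property. Let $P$ be a set of $r/4$ such indices. Then
$$z_i:=\prod_{j\in P}x_{ij}\le\sqrt{2Y}\qquad(i\in P).$$

Let $\mathfrak d$ be the largest number of divisors of an integer up to $(2Y)^r$. The divisor bound gives $\mathfrak d=k^{o(1)}$. Specify the walk in five steps.

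1. Choose the start, the set $P$, and $p_i$ for $i\notin P$. There are at most $2k\cdot2^r(2Y)^{3r/4}$ choices.
2. Choose $z_i\le\sqrt{2Y}$ for $i\in P$.
3. Choose $q_j$ for $j\in P$. Each divides the known number $\prod_{i\in P}z_i\prod_{i\notin P}p_i$, so it has at most $\mathfrak d$ choices.
4. Choose $p_i$ for $i\in P$. It is a multiple of $z_i$ in a known interval of length at most $4\nu Y$, so it has at most $1+4\nu Y/z_i$ choices.
5. Choose the remaining $q_j$. Each divides $\prod_i p_i$, so it has at most $\mathfrak d$ choices.

Since $Y^{-1/2}\le\nu$, we have $\sum_{z\le\sqrt{2Y}}(1+4\nu Y/z)=O(\nu Y\log k)$. Therefore
$$(E/k)^r\le2k\,(2\mathfrak d)^r(2Y)^{3r/4}\,O(\nu Y\log k)^{r/4}.$$
This gives $E/Y\le k^{1+1/r+o(1)}\nu^{1/4}$. Sum over the $O(\log k)$ values of $Y$. ∎

### 3.2 Embedding the graph

Let $G$ be a $5$-regular graph on $n$ vertices, with $n$ large. Fix a constant $M\ge500$. Hidden constants may depend on $M$. Set
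$$a=1100,\qquad m^*=2(a+M),\qquad b=\lceil n^{1/M}\rceil,\qquad h=2m^*b .$$

**Small steps.** A *move* is a number $\pm\ln\frac{h+i+1}{h+i}$ with $0\le i<m^*$. For $1\le m\le m^*$, define
$$\lambda_m=\sum_{i=0}^{m-1}(-1)^i\binom{m-1}{i}\ln\frac{h+i+1}{h+i}=(1+o(1))\frac{(m-1)!}{h^m}.$$
The estimate is the mean value theorem for the $m$-th finite difference of $\ln$. Each $\pm\lambda_m$ is the sum of a list of $2^{m-1}$ moves, and we fix these lists. Note that $b\lambda_{m+1}\le\lambda_m$. Put $\sigma=\lambda_{a+M}$ and $\kappa=\lambda_{m^*}$.

For $y$ in the grid $\{0,\dots,b-1\}^M$, put $\phi(y)=\sum_{j=1}^My_j\lambda_{a+j}$. Since $(b-1)\lambda_{m+1}\le\lambda_m-\lambda_{m+1}$, these values lie in $[0,\lambda_a]$ and are pairwise at least $\sigma$ apart. Identify the vertices of $G$ with distinct grid points.

**Routing.** Every permutation of the grid is a composition of $2M-1$ permutations that each change only one coordinate. We recall the standard Beneš argument. Write points as $(y,c)$, where $c$ is the last coordinate. Draw a bipartite edge from $y$ to $y'$ whenever $(y,c)\mapsto(y',c')$. This multigraph is $b$-regular, so it splits into $b$ perfect matchings. Change $c$ to the index of the matching, recurse within all $b$ layers, and then correct the last coordinate.

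Replace each edge of $G$ by two opposite arcs. By König's theorem, the $5n$ arcs split into five permutations of $V(G)$. Extend these by the identity and route them as above. Each arc becomes a grid walk of $O(h)$ unit steps. Each grid point is visited $O(h)$ times in total, because in one phase of one permutation only the $b$ walks on one line can visit it.

**Wires.** For an arc $(u,v)$, replace each unit step of its walk by the list of moves for the corresponding $\pm\lambda_{a+j}$. Then append the list for $\kappa$. Create a path from $u$ to $v$, called a *wire*, with new internal vertices and one edge $e$ for each of these moves $\ell_e$.

Let $W$ be the union of the wires. It is simple and triangle-free, and has maximum degree $10$. Its number of vertices $k$ satisfies $n\le k=O(nh)$.

For $x\in V(G)$, put $s_x=\phi(x)$. For an internal vertex $x$ of the wire of $(u,v)$, let $s_x$ be $\phi(u)$ plus the moves preceding $x$. For each edge $e=xy$, oriented along its wire,
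$$s_y-s_x=\ell_e-\kappa_e,\tag{2}$$
where $\kappa_e=\kappa$ on the last edge of a wire and $\kappa_e=0$ otherwise.

Each $s_x$ equals $\phi(y)+\zeta$, where $y$ is the last grid point reached and $\zeta$ is a partial sum of one of the fixed lists. There are $O(1)$ values of $\zeta$, and each pair $(y,\zeta)$ occurs $O(h)$ times. Hence:

- **(P1)** All $s_x$ are $o(1)$. The vertices split into $O(1)$ *windows*, in each of which $s_x$ varies by $O(h^{-1100})$.
- **(P2)** An interval of length $4\sigma$ contains $s_x$ for only $O(h)$ vertices $x$.

### 3.3 The instance

Say that distinct vertices $x,y$ *conflict* if some rational $\varrho$ of height at most $h^{530}$ satisfies
$$|s_y-s_x-\ln\varrho|\le2\sigma .$$
Call $\varrho$ a *witness*. The logarithms of distinct rationals of this height differ by at least $h^{-1060}$. By (P1), each ordered pair of windows therefore has at most one witness. So there are $O(1)$ witnesses in total, and by (P2) each vertex has $O(h)$ conflicts. By (2), the ends of an edge $e$ conflict, with witness $\exp(\ell_e)$.

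Add half-edges to make every degree $10$. Assign a prime to each edge and half-edge. Two different ones must receive different primes if they meet the same vertex or two conflicting vertices. Greedy colouring achieves this with $O(h)$ primes.

Use the smallest primes above $h^4$ that divide no numerator or denominator of a witness. Only $O(1)$ primes are excluded. By the prime number theorem, all the primes used are $(1+o(1))h^4$.

Let $\Pi_x$ be the product of the ten primes at $x$. For conflicting $x,y$, the number $\gcd(\Pi_x,\Pi_y)$ is the prime of the edge $xy$ if that edge exists, and is $1$ otherwise.

There is one commodity for each vertex $x$ of $W$, with
$$\tau_x=\exp(s_x)\,\Pi_x/h^{40}=1+o(1),\qquad w=h^{m^*},$$
$$K_0=1,\qquad K_x=w\tau_x,\qquad H_x=w/\tau_x .$$
The numbers $\exp(s_x)$, $\exp(\sigma)$ and $\exp(\kappa)$ are rationals of polynomial bit length. The whole construction therefore takes polynomial time.

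### 3.4 The cost of a policy

Write $T_x=\tau_x\exp(z_x)$, so that $C_x(T_x)=2w\cosh z_x$. Call $T$ *confined* if $|z_x|\le\sigma$ for all $x$.

If $|z_x|>\sigma$, resetting $z_x$ to $0$ saves at least $w\sigma^2\ge2$ and raises $\rho$ by at most $1/\tau_x<2$. So any policy can be made confined without increasing its cost.

Call an edge $e=xy$ *tight* if $z_y-z_x=\kappa_e$. By (2), this is equivalent to
$$T_y/T_x=\exp(\ell_e)\,\Pi_y/\Pi_x .$$
The right side has height $L_e=(1+o(1))h^{37}$. Put
$$\omega_e=\frac1{L_e\min(\tau_x,\tau_y)}=(1+o(1))h^{-37}.$$

**Lemma 8.** Uniformly over confined policies,
$$\rho(T)=\sum_x\frac1{\tau_x}-\sum_{e\text{ tight}}\omega_e+O(nh^{-38}).$$

*Proof.* Let $\Xi$ be the sum of $\omega(T_x,T_y)$ over all pairs of distinct vertices that are not tight edges. We first show that $\Xi=O(nh^{-38})$.

Suppose $\operatorname{ht}(T_y/T_x)\le h^{480}$. Then $\varrho=(T_y/T_x)(\Pi_x/\Pi_y)$ has height at most $2h^{520}$, and confinement makes it a witness for $x,y$.

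- If $x,y$ are adjacent, uniqueness of the witness shows that their edge is tight.
- Otherwise nothing cancels in $\varrho\,\Pi_y/\Pi_x$, so $\operatorname{ht}(T_y/T_x)\ge h^{40}$.

These pairs contribute $O(k\cdot h\cdot h^{-40})=O(nh^{-38})$ to $\Xi$. The argument also shows that all periods are distinct.

For the remaining pairs, group the vertices by window and by the value of $\Pi_x$. There are $O(h^{10})$ groups. Within each group, $\ln T_x$ varies by at most $h^{-240}$. Apply Lemma 7 to each pair of groups, with $L=h^{480}\le k$ and $\eta=1/(M+1)$. Since $k^\eta=O(h)$, the total contribution is $O(h^{20}\cdot kh\cdot h^{-60})=O(nh^{-38})$.

Now put $\Sigma=\sum_x1/T_x-\sum_{xy\text{ tight}}\omega(T_x,T_y)$. Bonferroni's inequality gives $\rho(T)\ge\Sigma-\Xi$.

For an upper bound, consider any order time. The commodities ordered then, together with the tight edges between them, form a nonempty graph with degrees $d_x$. In this graph,
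$$\#\text{vertices}-\#\text{edges}+\#\text{two-edge paths}=\sum_x\Big(1-\frac{d_x}2+\binom{d_x}2\Big).$$
This is a positive integer, so it is at least $1$. The ends of a two-edge path are nonadjacent in $W$, and any pair forms the ends of at most ten such paths. Summing over order times gives $\rho(T)\le\Sigma+10\,\Xi$.

Finally, replacing $1/T_x$ by $1/\tau_x$ and each tight overlap by $\omega_e$ changes $\Sigma$ by $O(k\sigma)=O(nh^{-38})$. ∎

**Proof of Theorem 2.** Let $N(T)$ be the number of edges that are not tight. Put $F_0=2wk+\sum_x1/\tau_x-\sum_e\omega_e$. By Lemma 8, every confined policy satisfies
$$F(T)=F_0+2w\sum_x(\cosh z_x-1)+(1+o(1))h^{-37}N(T)+O(nh^{-38}).\tag{3}$$

Let $\mu$ be the size of a maximum cut of $G$. Set $z_v=0$ on one side of this cut and $z_v=\kappa$ on the other. Give each internal vertex the $z$-value of the start of its wire. This policy is confined and has $N=5n-\mu$. Its second term in (3) is $O(kw\kappa^2)=O(kh^{-m^*})$. Hence
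$$\mathrm{OPT}\le F_0+h^{-37}(5n-\mu+o(n)).$$

Take $\varepsilon=h^{-m^*-40}$. Since $\mathrm{OPT}=O(wk)$, we have $\varepsilon\,\mathrm{OPT}=O(nh^{-39})$. Compute a $(1+\varepsilon)$-approximate policy and make it confined. By (3), it has $N\le5n-\mu+o(n)$. So at least $\mu-o(n)$ wires consist entirely of tight edges.

Such a wire from $u$ to $v$ forces $z_v-z_u=\kappa$. These wires therefore come from distinct edges of $G$, and the parity of $\lfloor z_v/\kappa\rfloor$ cuts all of them. Thus there are at most $\mu$ of them. Tightness is an identity between rationals, so we can count these wires and estimate $\mu$ within $o(n)$.

We have $1/\varepsilon=O(n^{2+2240/M})$. A scheme with running time $|I|^{O(\varepsilon^{-c})}$ therefore solves the problem of Fact 6 in time
$$2^{O(n^{c(2+2240/M)}\log n)}.$$
For $c<1/2$ and large $M$, this contradicts ETH.

For the fixed-base model, let the unit be the reciprocal of a common denominator of all $\tau_x$ and $\tau_x\exp(\kappa)$. It has polynomial bit length. The policy built from the cut remains feasible, and the rest of the proof is unchanged. ∎

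## 4. Resource constraints

A *scenario* consists of a finite set $R\subset(0,\infty)$, weights $w_1,\dots,w_m>0$, and $R$-valued random variables $X_1,\dots,X_m$. Put $t_j=1/\mathbb E[1/X_j]$ and
$$\mathrm{Frac}=\rho(R)+\sum_jw_j\,\mathbb EX_j,\qquad \mathrm{Int}=\inf_{T\ge t}\Big(\rho(T)+\sum_jw_jT_j\Big).$$
Define
$$\alpha^*=\sup_{\text{scenarios}}\ \mathrm{Int}/\mathrm{Frac}.\tag{4}$$
Section 5 proves Theorem 3(c) directly from this definition. Here we use only its consequence $1\le\alpha^*\le7/6$.

### 4.1 The algorithms

**Lemma 9.** For $\delta\le1/2$, one can list finite rational sets $\Gamma$, called *menus*, with their densities, in time $2^{O(\delta^{-1}\log^2(1/\delta))}\,\mathrm{poly}(|I|)$, such that:

1. Each menu has $\mathrm{poly}(|I|,1/\delta)$ elements, and consecutive elements have ratio at most $4$.
2. For every finite $S\subset[t_-,t_+]$, some menu satisfies $\rho(\Gamma)\le(1+\delta)\rho(S)$ and $\lceil t\rceil_\Gamma\le(1+\delta)t$ for all $t\in S$.

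*Proof.* Put $\gamma=\delta/7$ and $t_0=\min S$. Partition $[t_0,t_0/\gamma]$ into $O(\gamma^{-1}\log(1/\gamma))$ cells of ratio at most $1+\gamma$. Let $R$ consist of $t_0$ and the largest element of $S$ in each occupied cell. Then $\lceil t\rceil_{\mathbb NR}\le(1+\gamma)t$ for all $t\in S$.

Guess the scale $s$ as in Theorem 1, and apply Lemma 5 with accuracy $\gamma$. For each listed $R'$, output
$$\Gamma=\{\lfloor(1+\gamma)^l\rfloor\,r':\ l\ge0,\ r'\in R'\}\cap(0,2t_+],$$
unless it is empty. Its density is $\rho(R'\cap(0,2t_+])$.

For every positive integer $j$, some multiplier $\lfloor(1+\gamma)^l\rfloor$ lies in $[j,(1+\gamma)j]$. Property 2 follows because $(1+\gamma)^3\le1+\delta$. The next multiplier after $j$ is at most $(1+\gamma)(j+1)\le4j$, which gives the ratio bound. ∎

**Proof of Theorem 3(a).** For each menu $\Gamma$, solve the following linear program over the distributions of $\Gamma$-valued variables $X_i$:
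$$\min\ \sum_i\mathbb EC_i(X_i)\quad\text{subject to}\quad\sum_i\beta_{id}\,\mathbb E[1/X_i]\le1\quad(d\in[D]).$$
If it is feasible, put $t_i=1/\mathbb E[1/X_i]$. For each menu $\Gamma'$, form the policy $(\lceil t_i\rceil_{\Gamma'})_i$, provided it is finite. Every such policy is feasible. Return the one that minimizes $K_0\rho(\Gamma')+\sum_iC_i(\lceil t_i\rceil_{\Gamma'})$.

Fix a feasible $T$ of cost at most $U$, and take the menu $\Gamma$ that Lemma 9 provides for it. The choice $X_i=\lceil T_i\rceil_\Gamma$ is feasible. So the optimal solution of the program satisfies
$$K_0\rho(\Gamma)+\sum_i\mathbb EC_i(X_i)\le(1+\delta)F(T).$$
Apply (4) with $R=\Gamma$ and weights $H_i/K_0$. It gives a vector $T'\ge t$ with
$$K_0\rho(T')+\sum_iH_iT'_i\le(\alpha^*+\delta)\Big(K_0\rho(\Gamma)+\sum_iH_i\,\mathbb EX_i\Big)\le4U .$$
Take the menu $\Gamma'$ for $T'$. Then $\rho(\Gamma')\le(1+\delta)\rho(T')$ and $t_i\le\lceil t_i\rceil_{\Gamma'}\le(1+\delta)T_i'$. In particular, commodity $i$ has ordering cost at most $K_i\,\mathbb E[1/X_i]$. The output therefore costs at most $(1+\delta)^2(\alpha^*+\delta)F(T)$. Take $\delta=\Theta(\varepsilon)$. ∎

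**Proof of Theorem 4.** Use Theorem 3(a) to find a feasible $\hat T$ with $F(\hat T)\le2\,\mathrm{OPT}$. Call commodity $i$ *big* if $H_i\hat T_i>\delta^2F(\hat T)/D$. At most $D/\delta^2$ commodities are big.

For each menu $\Gamma$, let $\Gamma_i$ be the set of its elements not exceeding $\lceil\hat T_i/\delta\rceil_\Gamma$. If $|\Gamma_i|>1$, then $\max\Gamma_i\le4\hat T_i/\delta$. Restrict commodity $i$ to $\Gamma_i$, and proceed as follows.

1. Round the resource uses of big commodities down to multiples of $\delta^3/D$. By dynamic programming, find their cheapest assignment for each rounded total $u\in[0,2]^D$. There are $(D/\delta)^{O(D)}$ totals.
2. For each attainable $u$, solve the linear program above for the other commodities, with capacities $1+\delta-u_d$. In a basic optimal solution at most $D$ commodities are fractional. Give each of these the period $\max\Gamma_i$.
3. Multiply all periods by $1+2\delta$.

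The rounding in step 2 increases neither resource use nor ordering cost. It adds at most $4\delta F(\hat T)$ to the holding cost. Step 1 underestimates the use of each resource by at most $\delta$, so step 3 restores feasibility. Return the best candidate, charging it $K_0\rho(\Gamma)$ for joint orders.

Fix a feasible $T$ of cost at most $U$, with its menu $\Gamma$. Put $T'_i=\min\{\lceil T_i\rceil_\Gamma,\lceil\hat T_i/\delta\rceil_\Gamma\}\in\Gamma_i$. Then
$$T_i'\le(1+\delta)T_i,\qquad 1/T'_i\le1/T_i+\delta/\hat T_i .$$
So $T'$ uses at most $1+\delta$ of each resource, and $\sum_i C_i(T_i')\le(1+\delta)\sum_i C_i(T_i)+\delta F(\hat T)$. For the total $u$ arising from $T'$, the dynamic program and the linear program together cost at most $\sum_i C_i(T'_i)$. The output thus costs $(1+O(\delta))F(T)$. Take $\delta=\Theta(\varepsilon)$. ∎

### 4.2 Matching hardness

Turning a rounding gap into a hardness result is a familiar strategy under the Unique Games Conjecture; see [10]. Here a theorem of Guruswami and Lee gives NP-hardness.

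**Fact 10** ([9]). For all $\delta>0$ and integers $Q,k\ge2$, it is NP-hard to distinguish the following two kinds of $Qk$-uniform hypergraphs.

- **Yes:** there is a $k$-colouring in which every hyperedge has at least $Q-1$ vertices of each colour.
- **No:** every set containing at least a $\delta$ fraction of the vertices contains a hyperedge.

**Proof of Theorem 3(b).** Given $\alpha<\alpha^*$, fix a scenario and a rational $\delta>0$ with
$$\alpha(1+\delta)^2\,\mathrm{Frac}<\frac{1-\delta}{1+3\delta}\,\mathrm{Int}.\tag{5}$$
Approximate the distributions of the $X_j$ by rational ones. This gives $k\ge2$ and maps $\xi_j:\mathbb Z_k\to R$ with
$$\frac1k\sum_c\xi_j(c)\le(1+\delta)\,\mathbb EX_j,\qquad\frac1k\sum_c\frac1{\xi_j(c)}\le\frac{1+\delta}{t_j}.$$
Choose an integer $Q\ge\max R/(\delta\min R)$. Choose rationals $w'_j\in[w_j,(1+\delta)w_j]$ and $t'_j\in[t_j/(1+3\delta),\,t_j/(1+2\delta)]$.

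Given a hypergraph on a vertex set $V$, put $K_0=1$. Create commodities $(j,v)\in[m]\times V$ with $H_{j,v}=w_j'/|V|$ and $K_{j,v}=\delta/(m|V|)$. For each $j$ and each hyperedge $e$, impose
$$\frac1{Qk}\sum_{v\in e}\frac1{T_{j,v}}\le\frac1{t'_j}.$$

Suppose the hypergraph is a Yes instance with colouring $c$. Put $T_{j,v}=\xi_j(c(v)+s)$ for a uniformly random $s\in\mathbb Z_k$. The left side of each constraint is at most
$$\frac{1+\delta}{t_j}+\frac1{Q\min R}\le\frac{1+2\delta}{t_j},$$
so this policy is always feasible. Its expected cost is at most $(1+\delta)^2\,\mathrm{Frac}$.

Now take any feasible policy. The set $V_j=\{v:T_{j,v}<t_j'\}$ contains no hyperedge. Suppose $|V_j|<\delta|V|$ for all $j$, and let $T'_j=\min_{v\notin V_j}T_{j,v}$. Then $(1+3\delta)T'\ge t$, so the policy costs at least
$$\rho(T')+(1-\delta)\sum_jw_jT'_j\ge\frac{1-\delta}{1+3\delta}\,\mathrm{Int}.$$

By (5), on a Yes instance an $\alpha$-approximation must return a policy with $|V_j|\ge\delta|V|$ for some $j$. On a No instance this is impossible. Checking these sets distinguishes the two cases. ∎

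## 5. Bounds on the threshold

This section proves Theorem 3(c). If $\theta>1$ has reduced denominator $q$, then $\rho(\{1,\theta\})=1+(1-1/q)/\theta$. For irrational $\theta$, take $q=\infty$. This formula gives:

| $\theta$ lies in | $(2,3)$ | $(1,2)$ | $(1,\frac32)$ | $(1,\frac43)$ |
|---|---|---|---|---|
| $\rho(\{1,\theta\})$ is at least | $6/5$ | $4/3$ | $3/2$ | $8/5$ |

Indeed, the fractions of least denominator in these intervals are $\frac52,\frac32,\frac43,\frac54$, and they give equality. For larger denominators, bound $\theta$ by the right endpoint.

### 5.1 The upper bound 7/6

Fix a scenario. Rescale time and weights so that $\min R=1$. Then all $t_j\ge1$, and Jensen's inequality gives $\mathbb EX_j\ge t_j$.

If $R$ misses an interval $(l,l+1)$, then $(X_j-l)(X_j-l-1)\ge0$. Dividing by $X_j$ and taking expectations gives
$$\mathbb EX_j\ge2l+1-l(l+1)/t_j.\tag{6}$$

It suffices to find a random finite set $S$ with
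$$\mathbb E\rho(S)\le\tfrac76\rho(R),\qquad\mathbb E\lceil t_j\rceil_{\mathbb NS}\le\tfrac76\,\mathbb EX_j\quad\text{for all }j.\tag{7}$$

**Case 1: $R$ meets $(1,2)$.** Here $\rho(R)\ge4/3$. Let $G_1=\{2,3\}\cdot2^{\mathbb Z}$ and $G_2=\{3,4,5\}\cdot2^{\mathbb Z}$. The first grid is from [3], and the random shift below is from [5].

Draw $y\in(2,4]$ with density $1/(y\ln2)$. For $G\in\{G_1,G_2\}$, put $S=(G\cap[y,2y))/y$. For $t\ge1$,
$$\mathbb E\lceil t\rceil_{\mathbb NS}\le\frac t{\ln2}\int_{2t}^{4t}\frac{\lceil z\rceil_G}{z^2}\,dz,\qquad \mathbb E\rho(S)=\frac1{\ln2}\int_2^4\rho(G\cap[y,2y))\,dy.$$
The first integral is the sum of the relative gaps of $G$ over one octave. It equals $\frac12+\frac13=\frac56$ for $G_1$, and $\frac13+\frac14+\frac15=\frac{47}{60}$ for $G_2$.

For $G_1$, the second integral is $\rho(\{3,4\})+\rho(\{4,6\})=\frac56$. For $G_2$ it is
$$\tfrac12\rho(\{\tfrac52,3,4\})+\tfrac12\rho(\{3,4,5\})+\rho(\{4,5,6\})=\tfrac25+\tfrac3{10}+\tfrac7{15}=\tfrac76 .$$
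Choose $G_1$ with probability $1/3$ and $G_2$ otherwise. Then (7) holds, because
$$\frac4{5\ln2}<\frac76,\qquad\frac{19}{18\ln2}<\frac76\cdot\frac43 .$$

**Case 2: $R$ misses $(1,2)$ and $(2,3)$.** Draw $f\in[5/7,1]$ with density $49f/12$. Independently, let $P$ be $\{1\}$, $\{1,\frac32\}$ or $\{1,\frac32,\frac52\}$, with probabilities $\frac17,\frac25,\frac{16}{35}$. These sets have densities $1,\frac43,\frac{22}{15}$, so $\mathbb E\rho(P)=\frac{101}{75}$. Put $S=P/f$.

Write $\langle\cdot\rangle$ for the *uniform* average over $f\in[5/7,1]$. For any function $g$ we have $\mathbb E\,g(f)=\frac76\langle fg(f)\rangle$. Hence
$$\mathbb E\rho(S)=\tfrac76\langle f^2\rangle\,\mathbb E\rho(P)=\tfrac76\cdot\tfrac{109}{147}\cdot\tfrac{101}{75}<\tfrac76$$
and
$$\mathbb E\lceil t\rceil_{\mathbb NS}=\tfrac76\Phi(t),\qquad\text{where }\Phi(t)=\mathbb E_P\langle\lceil tf\rceil_{\mathbb NP}\rangle .$$

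For the ordinary ceiling function,
$$\langle\lceil tf\rceil\rangle\le t\qquad(t\ge7/2).\tag{8}$$
To see this, note that $tf$ has average $6t/7$ and ranges over an interval of length $\ell=2t/7\ge1$. The integral of $\lceil z\rceil-z$ over this interval is at most $\frac12+(\ell-1)\le\ell^2/2$. So its average is at most $t/7$. Since $1\in P$, (8) gives $\Phi(t)\le t$ for $t\ge7/2$.

For $1\le t\le7/2$, sum the jumps of the rounding function to obtain
$$\Phi(t)=1+\tfrac47J_1+\tfrac37J_{3/2}+\tfrac{27}{35}J_2+\tfrac8{35}J_{5/2}+J_3,\qquad J_z=\min\{1,\tfrac72(1-z/t)^+\}.$$
Bounding each $J_z$ by one of its two terms gives the following table. Its last column is nonnegative on each range.

| Range of $t$ | Bound on $\Phi(t)$ | Target | Target minus bound |
|---|---|---|---|
| $[1,\frac32]$ | $3-\frac2t$ | $3-\frac2t$ | $0$ |
| $[\frac32,2]$ | $\frac{43}{14}-\frac9{4t}$ | $3-\frac2t$ | $\frac1{4t}-\frac1{14}$ |
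| $[2,\frac52]$ | $\frac{47}{10}-\frac{27}{5t}$ | $5-\frac6t$ | $\frac3{10}-\frac3{5t}$ |
| $[\frac52,\frac{14}5]$ | $\frac{11}2-\frac{37}{5t}$ | $5-\frac6t$ | $\frac7{5t}-\frac12$ |
| $[\frac{14}5,3]$ | $\frac{25}7-\frac2t$ | $5-\frac6t$ | $\frac{10}7-\frac4t$ |
| $[3,\frac72]$ | $\frac{99}{14}-\frac{25}{2t}$ | $t$ | $(\frac72-t)(\frac{25}7-t)/t$ |

At $t=t_j$, each target is at most $\mathbb EX_j$, by (6) and Jensen's inequality. This proves (7).

**Case 3: $R$ misses $(1,2)$ and meets $(2,3)$.** Here $\rho(R)\ge6/5$. Use the construction of Case 2, but always take $P=\{1,\frac32,\frac52\}$. The density condition holds because $\frac{109}{147}\cdot\frac{22}{15}<\frac65$.

Enlarging $P$ cannot increase $\Phi$, so the earlier bounds settle $t\le2$ and $t\ge3$. For $2\le t\le3$, note that $\mathbb NP$ contains every multiple of $\frac12$ in $[1,3]$. Hence $\Phi(t)=\frac12\langle\lceil2tf\rceil\rangle\le t$ by (8).

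In every case (7) holds, so $\alpha^*\le7/6$.

### 5.2 The lower bound 108/95

Take $R=\{1,2\}$, so that $\mathbb EX_j=3-2/t_j$. Use one variable with $t=1$ and weight $4/3$. Add $m$ variables of weight $8/(9m)$ with $1/t_j=\frac23+\frac j{3m}$ for $0\le j<m$. The total weight is $20/9$. As $m\to\infty$,
$$\mathrm{Frac}\to1+\tfrac43+\tfrac89\cdot\tfrac43=\tfrac{95}{27}.$$
For $1\le s\le3/2$, the variables with $t_j>s$ have total weight at least $N(s)=\frac83\big(\frac1s-\frac23\big)$.

We show that $\mathrm{Int}\ge4$. Let $T\ge t$ have least period $x\ge1$. If $x\ge3/2$, its cost is at least $1/x+20x/9\ge4$.

Otherwise $T$ has a second smallest distinct period $\theta x$, since some $t_j$ equals $3/2$. Every variable with $t_j>x$ has period at least $\theta x$. The cost is therefore at least
$$\frac{\rho(\{1,\theta\})}x+\frac{20x}9+(\theta-1)\,xN(x).$$
The density table at the start of this section and AM–GM give three of the four cases.

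- If $\theta\ge2$, the cost is at least $\frac1x+\frac{4x}9+\frac83\ge4$.
- If $\frac32\le\theta<2$, it is at least $\frac4{3x}+\frac{4x}3+\frac43\ge4$.
- If $\frac43\le\theta<\frac32$, it is at least $\frac3{2x}+\frac{44x}{27}+\frac89\ge\frac23\sqrt{22}+\frac89>4$.

If $\theta<4/3$, use $T_j\ge\max(x,t_j)$ and $\ln x\le x-1$ instead. The cost is at least
$$\frac8{5x}+\frac{20x}9+\int_x^{3/2}N(s)\,ds\ \ge\ \frac8{5x}+\frac{4x}3+\frac83\ln\frac32\ \ge\ 2\sqrt{\frac{32}{15}}+\frac83\ln\frac32\ >\ 4.002 .$$

Hence $\alpha^*\ge4\big/\frac{95}{27}=\frac{108}{95}$. This completes the proof of Theorem 3. ∎
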